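\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,url}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\scrN}{\mathscr N}
\newcommand{\scrX}{\mathscr X}
\newcommand{\scrY}{\mathscr Y}
\newcommand{\scrZ}{\mathscr Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rrk}{rrk}
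\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Mon}{Mon}

\title[Limits of abelian varieties and non-hyperbolicity]{Limits of abelian
varieties and non-hyperbolicity of holomorphic symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 53C26 (primary); 14J42, 14D06 (secondary)}
\keywords{Symplectic variety, Kobayashi pseudometric, Lagrangian fibration,
locally trivial deformation, N\'eron model}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kamenova and Lehn: if the locally trivial
deformations of a primitive symplectic variety satisfy the rational SYZ
conjecture, then the variety is non-hyperbolic for $b_2\geq5$, and its Kobayashi
pseudometric is zero for $b_2\geq7$. The main point is that, in Picard rank at
least three, every isotropic class gives a covering of a projective symplectic
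variety by flat limits of abelian varieties. Two such coverings meet for
cohomological reasons. No birational contractions, minimal models, or almost
holomorphic quotients are constructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Kobayashi pseudometric $d_X$ of a complex space $X$ measures the cost of
joining two points by a chain of holomorphic disks. One calls $X$
\emph{hyperbolic} when $d_X$ separates points. For Calabi--Yau varieties,
Kobayashi \cite{Kob76} expected the other extreme, namely $d_X\equiv0$.

Irreducible symplectic manifolds with $b_2\geq5$ are non-hyperbolic by work of
Campana \cite{Cam92} and Verbitsky \cite{Ver15,Ver17}. To get $d_X\equiv0$,
Kamenova--Lu--Verbitsky \cite{KLV14} used the SYZ conjecture to find a
deformation with two Lagrangian fibrations, and then spread the vanishing along
monodromy orbits. Kamenova--Verbitsky \cite{KV21} lowered the required Betti
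number by means of the Amerik--Verbitsky bound on MBM classes \cite{AV17}. Their
argument concerns manifolds, and it does not reach maximal Picard rank, where
the orbits are closed. The following theorem of Kamenova--Lehn
\cite[Theorems~1.1 and~5.3]{KL25} covers that case and allows singularities.
Here $\rrk(X)\in\{0,1,2\}$ is the dimension of the space of rational classes in
$H^{2,0}(X)\oplus H^{0,2}(X)$.

\begin{theorem}[Kamenova--Lehn]\label{thm:main}
Let $X$ be a primitive symplectic variety all of whose primitive symplectic
locally trivial deformations satisfy the rational SYZ conjecture.
\begin{enumerate}
\item\label{main1} If $b_2(X)\geq5$, then $X$ is not hyperbolic.
\item\label{main2} If $b_2(X)\geq5+\rrk(X)$, in particular if $b_2(X)\geq7$,
then $d_X\equiv0$.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof. The original one rests
on the statement that a single Lagrangian fibration forces the vanishing
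\cite[Theorem~5.4]{KL25}. That is proved by induction on the Picard rank, using
flips and divisorial contractions, the cone conjecture, good minimal models for
almost holomorphic fibrations, Campana's quotient theorem, and rational chain
connectedness of exceptional fibers. We bypass that statement and these tools.
From birational geometry we quote the cone theorem and Kawamata's semi-ampleness
theorem. Like Kamenova--Lehn, we take as given the moduli theory of \cite{BL22},
the structure of Lagrangian fibrations, Verbitsky's description of orbit
closures, and the semi-continuity of the Kobayashi diameter.

For manifolds, proofs of the SYZ conjecture have appeared in the recent preprints
\cite{EM26,OAI26}. We do not use them.

\subsection{Outline of the argument}
An isotropic class need not define a fibration. We show that it nevertheless
defines a covering by subvarieties of Kobayashi diameter zero.

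\begin{example}
Let $X$ be an elliptic K3 surface with fiber $F$ and a section $E$. The class
$\ell=[F+E]$ is isotropic, but it is not nef because $\ell\cdot E=-1$. On a
general deformation of the pair $(X,\ell)$, the curve $E$ disappears and $\ell$
becomes the class of an elliptic fibration. The curves $F+E$ are the limits of
its fibers. They cover $X$, and each of them meets every fiber of the original
fibration.
\end{example}

In general, let $X$ be projective of dimension $2n$ and Picard rank at least~$3$,
and let $\ell$ be an isotropic divisor class, with its sign suitably chosen.
There are three steps.
\begin{enumerate}
\item The class $\ell$ becomes nef on suitable nearby projective varieties.
Indeed, the cone theorem bounds how negative $\ell$ can be on an extremal ray,
and we can deform so that all degrees of $\ell$ on curves are multiples of a
large number.
\item By the SYZ hypothesis, these nearby varieties are fibered in abelian
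varieties. Hence a resolution of $X$ is covered by limits of abelian varieties,
with class proportional to $\ell^n$. N\'eron models show that every such limit
has Kobayashi diameter zero.
\item A second isotropic class $\ell'$ gives a second covering, obtained from a
different deformation. Since $\ell^n\cdot\ell'^n\neq0$, each member of the first
covering meets each member of the second. So $d_X\equiv0$.
\end{enumerate}
The passage from such projective varieties to all others is the orbit closure
argument of \cite{KLV14}, adapted to singular varieties as in \cite{KL25}.

Several other ideas have precedents. Intersecting two families of tori comes
from \cite{KLV14}. Deforming to a rank two Picard lattice with large
divisibility comes from \cite{KV21}; our first step replaces the bound on MBM
classes used there by a local estimate. Producing a covering family by
specialization is modeled on the Bogomolov--Mumford construction of elliptic
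curves on K3 surfaces \cite[Appendix]{MM83}. N\'eron models were applied to the
Kobayashi pseudometric in \cite[Section~3]{BKLV}, in order to find sections of
abelian fibrations.

\subsection{Organization of the article}
Section~\ref{sec:symplectic} collects what we need about symplectic varieties.
Section~\ref{sec:hyperbolicity} recalls properties of the Kobayashi pseudometric
and treats limits of abelian varieties. Section~\ref{sec:nef} carries out the
first step above, and Section~\ref{sec:proof} completes the proof.

\subsection*{Conventions}
We work over $\C$. The Kobayashi pseudometric of a scheme is that of its reduced
analytic space, and $\diam$ is the diameter for this pseudometric. We write
$\NS(X)$ for the group of integral $(1,1)$-classes modulo torsion. A class
$\ell$ is \emph{isotropic} if $\ell\neq0$ and $q(\ell)=0$, where $q$ is the
quadratic form under consideration.

\section{Holomorphic symplectic varieties}\label{sec:symplectic}

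A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $X$
with rational singularities such that $H^1(X,\mathcal O_X)=0$ and
$H^0(X,\Omega^{[2]}_X)$ is spanned by a form that is symplectic on the regular
locus. Its canonical bundle is trivial and its singularities are canonical. From
now on, $X$ is such a variety, with $\dim X=2n$ and $b_2=b_2(X)\geq5$.

\subsection{The Beauville--Bogomolov--Fujiki form}
The group $\Lambda=H^2(X,\Z)/\text{torsion}$ carries a pure Hodge structure of
weight two and an integral quadratic form $q$ of signature $(3,b_2-3)$; see
\cite[Section~5]{BL22}. The real part $P$ of $H^{2,0}(X)\oplus H^{0,2}(X)$ is an
oriented positive plane, and $P^\perp=H^{1,1}(X,\R)$ has signature $(1,b_2-3)$.
Thus $\rrk(X)=\dim(P\cap\Lambda_\Q)$. There is a constant $c>0$ such that
\begin{equation}\label{eq:fujiki}
\int_X\xi^{2n}=c\,q(\xi)^n\qquad\text{for all }\xi\in\Lambda_\R .
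\end{equation}
We identify the period domain
$\Omega=\{[\sigma]\in\P(\Lambda_\C)\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}$
with the space of oriented positive planes in $\Lambda_\R$.

\subsection{Locally trivial deformations}
Let $\scrX\to S$ be a small representative of the universal locally trivial
deformation of $X=X_0$. We use the following results from \cite{BL22}.

\begin{theorem}[Bakker--Lehn]\label{thm:BL}\leavevmode
\begin{enumerate}
\item The fibers $X_s$ are primitive symplectic, and parallel transport
identifies their lattices with $(\Lambda,q)$. The period map $s\mapsto P_s$
identifies $S$ with an open subset of $\Omega$. The classes in
$\NS(X_s)=\Lambda\cap P_s^\perp$ come from line bundles, and a line bundle
extends locally along the locus where its class remains of type $(1,1)$.
\item There is a simultaneous resolution $\pi\colon\scrY\to\scrX$ over $S$. It
is a composition of blowups and an isomorphism over the regular loci of the
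fibers.
\item\label{BL:proj} If $\NS(X_s)$ contains a class of positive square, then
$X_s$ is projective.
\item\label{BL:torelli} The monodromy group $\Mon$ has finite index in
$\mathrm O(\Lambda)$. If $P_s$ lies in the orbit $\Mon\cdot P$, then $X_s$ is
bimeromorphic to $X$.
\end{enumerate}
\end{theorem}

For the first item see \cite[Sections~4 and~5]{BL22}. The others are Lemma~4.9,
Theorem~1.2, and Theorem~1.1 there. We fix $\scrY\to\scrX\to S$ for the rest of
the article. The fibers $Y_s$ are compact K\"ahler manifolds, and we identify
their cohomology rings by parallel transport.

\begin{lemma}\label{lem:disk}
Let $N\subset\NS(X_s)_\Q$ be a non-degenerate subspace of dimension $1$ or $2$.
There is a disk $\Delta\subset S$ through $s$ such that $N\subset\NS(X_t)_\Q$
for all $t\in\Delta$, with equality for all but countably many $t$.
\end{lemma}

\begin{proof}
The locus where $N$ has type $(1,1)$ is an open subset of a smooth quadric of
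positive dimension in $\P(N_\C^\perp)$. No open piece of this quadric lies in a
hyperplane, so each $\xi\in\Lambda\setminus N$ has type $(1,1)$ only along a
nowhere dense analytic subset of the locus. Take a disk in the locus through $s$
and through a point outside these countably many subsets.
\end{proof}

The next lemma is standard; the argument goes back to Huybrechts \cite{Huy99}.

\begin{lemma}\label{lem:effective}
Let $h$ be an ample class on $X_s$, and let $\xi\in\NS(X_s)_\Q$ satisfy
$q(\xi)>0$ and $q(\xi,h)>0$. Then $\xi$ is the class of an effective
$\Q$-Cartier $\Q$-divisor.
\end{lemma}

\begin{proof}
We may assume that $\xi=c_1(L)$. Extend $L$ over a disk as in
Lemma~\ref{lem:disk} with $N=\Q\xi$. All but countably many $X_t$ have Picard
rank one and are projective by Theorem~\ref{thm:BL}\eqref{BL:proj}, so that
$L_t$ or its dual is ample. Hence there is an integer $k\neq0$ with
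$h^0(L_t^{k})>0$ for uncountably many $t$. By semi-continuity, $h^0(L^k)>0$.
Finally, \eqref{eq:fujiki} gives
$\xi\cdot h^{2n-1}=c\,q(h)^{n-1}q(\xi,h)>0$, so $k>0$.
\end{proof}

\subsection{Lagrangian fibrations and the SYZ conjecture}
The hypothesis of Theorem~\ref{thm:main} refers to the following statement, in
the form given in \cite{KL25}.

\begin{conjecture}[Rational SYZ]
Let $L$ be a line bundle on a primitive symplectic variety whose class is
isotropic and lies in the closure of the movable cone. Then $L$ is movable, and
its high powers define a meromorphic map with connected fibers whose general
fiber is Lagrangian.
\end{conjecture}

We apply it only to nef line bundles on projective varieties.

\begin{lemma}\label{lem:syz}
Suppose that $X_s$ is projective and satisfies the rational SYZ conjecture, and
let $\ell\in\NS(X_s)$ be nef and isotropic. Then a dense open subset of $Y_s$ is
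swept out by a smooth connected family of $n$-dimensional abelian varieties
whose class is a positive multiple of $\pi^*\ell^n$.
\end{lemma}

\begin{proof}
Write $\ell=c_1(L)$. Being a limit of ample classes, $\ell$ lies in the closure
of the movable cone, so $L$ has Iitaka dimension $n$. For $h$ ample,
\eqref{eq:fujiki} shows that $\int(x\ell+h)^{2n}$ has degree $n$ in $x$, so the
numerical dimension of $L$ is also $n$. On a projective klt variety with trivial
canonical bundle, a nef line bundle for which these two dimensions agree is
semi-ample \cite[Theorem~6.1]{Kaw85}, \cite[Theorem~1.1]{Fuj11}. Thus a power of
$L$ is the pullback of an ample line bundle under a surjection $f\colon X_s\to B$
with connected fibers, where $B$ is normal and projective of dimension $n$.

By the singular version of Matsushita's theorem \cite[Theorem~3]{Sch20}, the
general fiber of such a map is an abelian variety contained in the regular
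locus. It is therefore isomorphic to the general fiber of $f\circ\pi$, whose
class is a positive multiple of $\pi^*\ell^n$.
\end{proof}

\section{Hyperbolicity}\label{sec:hyperbolicity}

\subsection{The Kobayashi pseudometric}
Recall that $d_Z$ is the largest pseudometric on $Z$ for which holomorphic maps
from the Poincar\'e disk do not increase distances. No holomorphic map increases
these pseudometrics, $d_\C$ and $d_{\P^1}$ are zero, and $d_Z$ is continuous if
$Z$ is connected \cite[Section~3.1]{Kob98}. We also need three known facts.

\begin{lemma}\label{lem:kob}\leavevmode
\begin{enumerate}
\item\label{kob:mero} If $Y\dashrightarrow Z$ is a dominant meromorphic map from
a compact manifold to a compact variety, then $\diam Z\leq\diam Y$.
\item\label{kob:usc} In a smooth proper family of connected manifolds, the
diameter of the fibers is upper semi-continuous.
\item\label{kob:open} In a proper family of complex spaces, hyperbolicity of the
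fibers is an open condition.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in \eqref{kob:mero} is holomorphic, with dense image, outside an
analytic subset of codimension at least two. Removing such a subset from a
manifold does not change the pseudometric \cite[Theorem~3.2.19]{Kob98}. Item
\eqref{kob:usc} is \cite[Corollary~1.23]{KLV14}, and \eqref{kob:open} is Brody's
theorem; see \cite[Section~3.11]{Kob98}.
\end{proof}

\subsection{Limits of abelian varieties}
In the Hilbert scheme of $\P^r$ with Hilbert polynomial $p$, let $H_p^\circ$ be
the locus of smooth subvarieties that are isomorphic to abelian varieties. It is
Zariski open, because a projective manifold diffeomorphic to a torus is
isomorphic to its Albanese variety. Let $H_p$ be its closure.

\begin{definition}
A \emph{limit of abelian varieties} is a subscheme of $\P^r$ parametrized by a
point of some $H_p$.
\end{definition}

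Lemma~\ref{lem:kob}\eqref{kob:usc} does not show that diameter zero passes to
limits. For abelian varieties, the group law does.

\begin{proposition}\label{prop:limit}
If $Z$ is a limit of abelian varieties, then $d_Z\equiv0$.
\end{proposition}

\begin{proof}
Choose a flat family $\scrZ\subset\P^r\times T$ over a smooth algebraic curve
whose fiber over $0\in T$ is $Z$ and whose other fibers are abelian varieties,
say of dimension $g$. Then $Z$ is connected. Let $t$ be a local coordinate at
$0$, and let $R_k=\C\{t^{1/k}\}$ be the discrete valuation ring of convergent
power series in $t^{1/k}$. A section $a\in\scrZ(R_k)$ specializes to a point
$\bar a\in Z$. Every point of $Z$ arises in this way for some $k$, since by
flatness it lies on a holomorphic arc in $\scrZ$ that is not contained in $Z$.

Fix $k$ with $\scrZ(R_k)\neq\emptyset$ and put $u=t^{1/k}$. After the choice of
an origin, the fiber of $\scrZ$ over the fraction field of $R_k$ is an abelian
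variety. Let $\scrN$ be its N\'eron model \cite[Section~1.3]{BLR90}. This is a
smooth commutative group scheme of finite type over $R_k$ with the same generic
fiber, and $\scrN(R_k)=\scrZ(R_k)$. Its special fiber $\scrN_0$ has finitely many
components.

\smallskip
\emph{Claim. If two sections $a,b$ pass through the same component of $\scrN_0$,
then $d_Z(\bar a,\bar b)=0$.}
\smallskip

Over a small disk $D$ with coordinate $u$, we view $\scrN$ as a holomorphic
family of commutative Lie groups. The identification of generic fibers gives a
meromorphic map $\iota\colon\scrN\dashrightarrow\scrZ$ that is holomorphic over
$D\setminus\{0\}$. The fiberwise exponential map
$\exp\colon\C^g\times D\to\scrN$ is locally biholomorphic and maps
$\C^g\times\{0\}$ onto the identity component of $\scrN_0$. So, after shrinking
$D$, we have $b(u)-a(u)=\exp(w(u),u)$ for a holomorphic map $w\colon D\to\C^g$.
Consider the meromorphic map
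\[
\psi\colon\C\times D\dashrightarrow\scrZ,\qquad
\psi(z,u)=\iota\bigl(a(u)+\exp(z\,w(u),u)\bigr).
\]
Its points of indeterminacy form a discrete subset of $\C\times\{0\}$, and each
is removed by finitely many blowups. The fiber over $u=0$ of the blown-up
surface is a copy of $\C$ with trees of rational curves attached, so its
Kobayashi pseudometric is zero. This fiber maps holomorphically to $Z$. The
image contains $\bar a$ and $\bar b$, because $\psi$ restricts to $a$ on
$\{0\}\times D$ and to $b$ on $\{1\}\times D$. This proves the claim.

Letting $k$ and the component of $\scrN_0$ vary, we see that $Z$ is a countable
union of subsets of $d_Z$-diameter zero. For $z_0\in Z$, the continuous function
$d_Z(z_0,\cdot)$ therefore takes only countably many values. Since $Z$ is
connected, it is identically zero.
\end{proof}

\section{Making an isotropic class nef}\label{sec:nef}

We first show that, locally on $S$, a failure of nefness is always detected by a
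curve of bounded negative degree.

\begin{lemma}\label{lem:bound}
Let $s_0\in S$, and let $\ell\in\Lambda$ be isotropic. There are a neighborhood
$S'$ of $s_0$ and a number $\beta>0$ with the following property. Suppose that
$s\in S'$, that $\ell\in\NS(X_s)$ is not nef, and that $X_s$ has an ample class
$h$ with $q(\ell,h)>0$. Then some curve $C\subset X_s$ satisfies
$-\beta\leq\ell\cdot C<0$.
\end{lemma}

\begin{proof}
By the Kodaira--Spencer stability theorem, the $Y_s$ carry K\"ahler forms
$\omega_s$ that vary smoothly for $s$ near $s_0$. Let $S'$ be a relatively
compact neighborhood of $s_0$ in this region, and cover the part of $\scrY$ over
its closure by finitely many product charts. Lelong's inequality says that the
volume of a divisor in a Euclidean ball of fixed radius is at least a fixed
multiple of its multiplicity at the center. It gives a constant $M$ such that
\[
\mult_yE\leq M\int_E\omega_s^{2n-1}
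\]
for all $s\in S'$, all effective divisors $E$ on $Y_s$, and all $y\in Y_s$. The
right-hand side depends only on $s$ and the class of $E$. Fix a bounded
neighborhood $U\subset\Lambda_\R$ of $\ell$. Then there is an integer $\mu>0$
such that
\begin{equation}\label{eq:mult}
\mult_y\pi^*D<\mu
\end{equation}
for all $s\in S'$, all $y\in Y_s$, and all effective $\Q$-Cartier $\Q$-divisors
$D$ on $X_s$ with class in $U$. We show that $\beta=8n\mu$ works.

Let $s$ and $h$ be as in the statement. As $\ell$ is not nef, it is negative on
an extremal ray $R$ of the Mori cone of $X_s$. Choose a rational $\eps>0$ so
small that $\ell+\eps h\in U$ and $\ell+\eps h\leq\frac12\ell$ on $R$. By
Lemma~\ref{lem:effective}, the class $\ell+\eps h$ is represented by an
effective $\Q$-divisor $D$. By \eqref{eq:mult}, the divisor $\frac1\mu\pi^*D$ has
multiplicity less than one everywhere, so the pair $(Y_s,\frac1\mu\pi^*D)$ is
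klt \cite[Proposition~9.5.13]{Laz04}. Since $X_s$ has canonical singularities,
$(X_s,\frac1\mu D)$ is klt as well.

By the cone theorem \cite[Theorem~3.7]{KM98}, an extremal ray of a projective
klt pair $(W,\Theta)$ on which $K_W+\Theta$ is negative is spanned by a curve $C$
with $-(K_W+\Theta)\cdot C\leq2\dim W$. Here $K_{X_s}=0$, so $R$ is spanned by a
curve $C$ with $-D\cdot C\leq4n\mu$. Hence
$0<-\ell\cdot C\leq-2D\cdot C\leq8n\mu$.
\end{proof}

\begin{proposition}\label{prop:nef}
Suppose that $X_{s_0}$ is projective of Picard rank at least $3$. Let $h$ be an
ample class, and let $\ell\in\NS(X_{s_0})$ be isotropic with $q(\ell,h)>0$. Then
there is a disk $\Delta\subset S$ through $s_0$ over which $\scrX$ is
projective and $\ell$ has type $(1,1)$, such that $\ell$ is nef on $X_t$ for all
but countably many $t\in\Delta$.
\end{proposition}

\begin{proof}
Let $S'$ and $\beta$ be as in Lemma~\ref{lem:bound}. Choose a non-zero class
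$v\in\NS(X_{s_0})$ orthogonal to $\ell$ and $h$. Then $q(v)<0$. Take an integer
$m$ so large that
\[
h'=mh+v\ \text{ is ample}\qquad\text{and}\qquad
\lambda:=\frac{m\,q(\ell,h)}{-q(v)}>\beta .
\]
The plane $N=\Q\ell+\Q h'$ is non-degenerate since $q(\ell,h')=m\,q(\ell,h)>0$,
and $\ell+\lambda v$ is orthogonal to $N$. Let $\Delta$ be a disk for $N$ as in
Lemma~\ref{lem:disk}. After shrinking it, we may assume that $\Delta\subset S'$
and that $h'$ is the class of a relatively ample line bundle over $\Delta$.

Let $t\in\Delta$ be a point with $\NS(X_t)_\Q=N$, and let $C\subset X_t$ be a
curve. The linear form $\xi\mapsto\xi\cdot C$ on $\Lambda_\Q$ equals
$q(\gamma,\cdot)$ for some $\gamma\in\Lambda_\Q$. It vanishes on $H^{2,0}(X_t)$,
so $\gamma$ lies in $\NS(X_t)_\Q=N$. Therefore $(\ell+\lambda v)\cdot C=0$, that
is,
\[
\ell\cdot C=-\lambda\,(v\cdot C)\in\lambda\Z .
\]
As $\lambda>\beta$, no curve on $X_t$ has $-\beta\leq\ell\cdot C<0$. By
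Lemma~\ref{lem:bound}, applied with the ample class $h'$, the class $\ell$ is
nef on $X_t$.
\end{proof}

\section{Non-hyperbolicity of holomorphic symplectic varieties}\label{sec:proof}

We now assume that every $X_s$ satisfies the rational SYZ conjecture. Call a
point $s\in S$ \emph{admissible} if $X_s$ is projective of Picard rank at
least~$3$ and $\NS(X_s)$ contains an isotropic class.

\begin{theorem}\label{thm:projective}
If $s$ is admissible, then $d_{Y_s}\equiv0$.
\end{theorem}

\begin{proof}
Let $h$ be an ample class on $X_s$, and let $\ell\in\NS(X_s)$ be isotropic. The
signature of $q$ forces $q(\ell,h)\neq0$, and we choose the sign of $\ell$ so
that $q(\ell,h)>0$.

\smallskip
\emph{Step 1. Every point of $Y_s$ lies on an $n$-dimensional limit of abelian
varieties $Z\subset Y_s$ whose class is a positive multiple of $\pi^*\ell^n$.}
\smallskip

Take $\Delta$ as in Proposition~\ref{prop:nef}. The restricted family
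$\scrY_\Delta$ is projective, so after shrinking $\Delta$ we may embed it in
$\P^r\times\Delta$. For a Hilbert polynomial $p$ of degree $n$, the pairs
$(Z,t)$ with $Z\subset Y_t$ form a closed analytic subset of $H_p\times\Delta$.
The class $[Z]\in H^{2n}(Y_t,\Q)=H^{2n}(Y_s,\Q)$ is locally constant on this
subset. So the pairs for which $[Z]$ is a positive multiple of $\pi^*\ell^n$ also
form a closed analytic subset. Since $H_p$ is compact, the subschemes $Z$ in
these pairs sweep out a closed analytic subset $W_p\subset\scrY_\Delta$.

For uncountably many $t\in\Delta$, the class $\ell$ is nef on $X_t$, and then
$Y_t\subset W_p$ for some $p$ by Lemma~\ref{lem:syz}. There are only countably
many $p$, so one $W_p$ contains uncountably many fibers. It follows that
$W_p=\scrY_\Delta$. In particular, $W_p$ contains $Y_s$.

\smallskip
\emph{Step 2. Conclusion.}
\smallskip

The class $\ell'=2q(\ell,h)\,h-q(h)\,\ell$ satisfies
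\[
q(\ell')=0,\qquad q(\ell',h)=q(h)\,q(\ell,h)>0,\qquad
q(\ell,\ell')=2q(\ell,h)^2>0 .
\]
Thus Step~1 applies to $\ell'$ too. Comparing the coefficients of $x^n$ in
\eqref{eq:fujiki} for $\xi=\ell+x\ell'$, we find
\[
\binom{2n}{n}\int_{X_s}\ell^n\ell'^n=c\,\bigl(2q(\ell,\ell')\bigr)^n>0 .
\]
Given $y,y'\in Y_s$, choose limits of abelian varieties $Z\ni y$ and $Z'\ni y'$
for $\ell$ and $\ell'$, respectively. Their intersection number on the manifold
$Y_s$ is positive, so they have a common point $z$. By
Proposition~\ref{prop:limit},
\[
d_{Y_s}(y,y')\leq d_Z(y,z)+d_{Z'}(z,y')=0 .\qedhere
\]
\end{proof}

It remains to find enough admissible points.

\begin{lemma}\label{lem:lattice}
Let $V\subset P\cap\Lambda_\Q$ be a subspace with $b_2\geq5+\dim V$. Then every
neighborhood of $0\in S$ contains an admissible point $s$ with $V\subset P_s$.
\end{lemma}

\begin{proof}
The rational quadratic space $V^\perp$ is non-degenerate and indefinite of
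dimension at least~$5$. By Meyer's theorem \cite[Chapter~IV, \S3.2]{Ser73}, it
contains an isotropic vector. Projection from a rational point of a quadric
shows that the rational isotropic vectors of $V^\perp$ are then dense among the
real ones. As $P^\perp$ is indefinite, it contains a real isotropic vector $e$.
Choose rational isotropic vectors $\ell_i\in V^\perp$ converging to $e$.

The rational hyperplanes $\ell_i^\perp$ contain $V$ and converge to
$e^\perp\supset P$. Extend a basis of $V$ to a basis of $P$, and approximate the
added vectors by rational vectors in $\ell_i^\perp$. This gives rational planes
$P_i$ with $V\subset P_i\subset\ell_i^\perp$ and $P_i\to P$. For large $i$, the
plane $P_i$, suitably oriented, is the period of a point $s_i\in S$, and
$s_i\to0$. The lattice $\NS(X_{s_i})=\Lambda\cap P_i^\perp$ has signature
$(1,b_2-3)$, hence rank at least~$3$, and it contains a multiple of $\ell_i$.
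Moreover, $X_{s_i}$ is projective by Theorem~\ref{thm:BL}\eqref{BL:proj}.
\end{proof}

The last ingredient is the following consequence of Ratner's theorem, valid for
$b_2\geq5$; see \cite[Theorem~2.5]{Ver17}.

\begin{theorem}[Verbitsky]\label{thm:orbit}
Let $\Gamma\subset\mathrm O(\Lambda)$ be a subgroup of finite index. If
$V=P\cap\Lambda_\Q$ has dimension at most one, then the closure of
$\Gamma\cdot P$ in $\Omega$ contains every oriented positive plane that
contains $V$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\eqref{main1} By Lemma~\ref{lem:lattice} with $V=0$, every neighborhood of $0$
contains an admissible point $s$. For these points, $d_{X_s}\equiv0$ by
Theorem~\ref{thm:projective}, as $Y_s$ surjects onto $X_s$. So $X$ is not
hyperbolic by Lemma~\ref{lem:kob}\eqref{kob:open}.

\eqref{main2} Apply Lemma~\ref{lem:lattice} with $V=P\cap\Lambda_\Q$. If
$\rrk(X)=2$, then $V$ spans $P$, so $0$ itself is admissible and
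Theorem~\ref{thm:projective} gives $d_X\equiv0$. Otherwise, let $s$ be admissible
with $V\subset P_s$. By Theorem~\ref{thm:orbit}, there are points $s_i\to s$ in
$S$ with $P_{s_i}\in\Mon\cdot P$. Each manifold $Y_{s_i}$ is bimeromorphic to $X$
by Theorem~\ref{thm:BL}\eqref{BL:torelli}. Items \eqref{kob:mero} and
\eqref{kob:usc} of Lemma~\ref{lem:kob} and Theorem~\ref{thm:projective} now give
\[
\diam X\leq\limsup_{i\to\infty}\diam Y_{s_i}\leq\diam Y_s=0 .\qedhere
\]
\end{proof}

\begin{remark}
The proof uses the SYZ hypothesis only for nef line bundles on small projective
deformations of $X$ of Picard rank two. By Lemma~\ref{lem:kob}\eqref{kob:mero},
the conclusion of \eqref{main2} also holds for every compact variety
bimeromorphic to $X$. On the other hand, the use of deformations is essential to
the method: we do not reprove the auxiliary result \cite[Theorem~5.4]{KL25} in
its stated form, which assumes the conjecture for a single variety only.
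\end{remark}

\end{document}
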